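\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{frontmatter}
\title{Logarithmic singularities near a critical end point in a two-dimensional spin-1 ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaling theory predicts that, at a critical end point, the curvature of the first order phase boundary and the slope of the co-existence diameter are as singular as the specific heat. In spin-1 ferromagnets this has been checked numerically on the fully connected graph. We prove both predictions for the nearest neighbour Blume-Emery-Griffiths model on the square lattice with large biquadratic coupling. We show that the end point exists, that both quantities diverge logarithmically with amplitude ratio one, and that the specific heat and the slopes of the transition lines determine the amplitudes.
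\end{abstract}
\end{frontmatter}

\section{Introduction}

A line of continuous transitions, or $\lambda$ line, commonly stops in one of two ways. In metamagnets and $^3$He-$^4$He mixtures it turns into a first order line at a tricritical point (TCP). In many binary fluids it instead runs into a first order line at a critical end point (CEP). There a critical phase co-exists with a non-critical spectator phase.

Fisher and co-workers argued from scaling that the first order boundary inherits the $|t|^{2-\alpha}$ singularity of the $\lambda$ line \cite{FB}. Wilding deduced a $|t|^{1-\alpha}$ singularity in the co-existence diameter \cite{Wilding}. The evidence comes from spherical models \cite{BF}, Landau theory \cite{SHB}, perturbative field theory \cite{DS} and simulations \cite{Wilding,TWL}. Mukherjee and Sumedha \cite{MS} tested both predictions numerically in two spin-1 ferromagnets on the fully connected graph, where the singularities reduce to finite jumps. They proposed the two observables as a way to tell a CEP from a TCP in finite dimensions, where exact results were lacking.

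Rigorous work has treated co-existence and criticality separately. Dense and dilute phases are known to co-exist in annealed dilute magnets at low temperature \cite{CSZ}. The Blume-Capel model is known to have both continuous and discontinuous transitions \cite{GKP}. The fermionic renormalization method of Pinson and Spencer \cite{Spencer}, extended in \cite{GGM}, controls the critical energy correlations of weak finite range perturbations of the planar Ising model. A recent preprint also treats their spin correlations \cite{OAI}. To our knowledge, the CEP singularities have not been proved for any nearest neighbour spin model with finite couplings.

In this paper we prove them for the Blume-Emery-Griffiths (BEG) model \cite{BEG} on the square lattice, for which approximate renormalization predicts a CEP at large biquadratic coupling \cite{BW}. There are two difficulties. One of the co-existing phases has infinite correlation length, so the usual Pirogov-Sinai estimate of boundary terms is not available. We replace it by correlation inequalities. The critical phase also contains spectator droplets of every size, which generate an interaction of infinite range. We handle this by a version of the method of \cite{Spencer,GGM} that controls two derivatives of the free energy with respect to the whole interaction.

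Section 2 defines the model, states its phase diagram and represents the two phases. Section 3 treats the phase boundary. Section 4 treats the diameter and compares it with the diameter at a TCP. Section 5 concludes.

\section{Model}

\subsection{Blume-Emery-Griffiths model on the square lattice}

The spins $s_x\in\{0,\pm1\}$, $x\in\mathbb Z^2$, have the Hamiltonian
\begin{equation}
\mathcal H=-\sum_{\langle xy\rangle}s_xs_y-K\sum_{\langle xy\rangle}s_x^2s_y^2+\Delta\sum_x s_x^2 .
\end{equation}
Let $f(T,\Delta)$ be the free energy per site and $q=\partial f/\partial\Delta$ the density of non-zero spins. We write $\beta=1/T$ and $v=\tanh\beta$. Onsager's temperature $T_O$ corresponds to $v_c=\sqrt2-1$.

\begin{theorem}\label{th1}
There are $K_0$ and an interval $I$ around $T_O$ such that the following holds for all $K\ge K_0$ and $T\in I$.

(a) There are $C^1$ functions $\Delta_\rho(T)$ and $f_1$, and a $C^2$ function $f_0$, with $f=f_1$ for $\Delta\le\Delta_\rho$ and $f=f_0$ for $\Delta\ge\Delta_\rho$. On this line the density jumps from $q_1=1-O(e^{-2K/T})$ to $q_0=O(e^{-2K/T})$.

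(b) On each curve $\Delta=\Delta_\rho(T)-yT$, $0\le y\le1$, the function $f_1$ is $C^2$ except at one temperature $T_\lambda(y)$, where the specific heat diverges logarithmically. The function $T_\lambda$ is continuous.

(c) This $\lambda$ line meets the first order line at $T_e=T_\lambda(0)$, and has a finite slope $\sigma=dT/d\Delta$ there.
\end{theorem}

Thus $(T_e,\Delta_\rho(T_e))$ is a CEP with the dilute phase as spectator, as in Wilding's symmetrical fluid. The proof is completed in Sec.~\ref{verif}.

Put $n_x=s_x^2$, $\kappa=\beta K/2$ and $h=\beta(2K-\Delta)$. Then
\begin{equation}\label{weight}
-\beta\mathcal H=\beta\sum_{\langle xy\rangle}s_xs_y-\kappa\sum_{\langle xy\rangle}(n_x-n_y)^2+h\sum_xn_x .
\end{equation}
In the rest of this section the variables are $(T,h)$, and $p=-f/T$ is the pressure. We take $T$ near $T_O$ and $K$ large. Constants $C$ do not depend on $K$, $T$ or $h$.

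\subsection{Contour representation of the two phases}

A contour $\gamma$ is a finite connected set of dual edges with even degree at every vertex. We identify it with the $|\gamma|$ bonds that it crosses. Contours are compatible if they share no vertex. Deleting the bonds of $\gamma$ splits $\mathbb Z^2$ into faces. A face is odd if paths from it to infinity cross $\gamma$ an odd number of times. If $\partial F$ denotes the bonds leaving $F$, then $\sum_{F\,\rm odd}|\partial F|=|\gamma|$.

Let $F$ be a square or a finite face. Let $F^\circ$ be the set of its sites whose eight neighbours lie in $F$, so that $|F\setminus F^\circ|\le3|\partial F|$. For $a=0,1$, let $Z^a(F)$ be the partition function of Eq.~\eqref{weight} restricted to $F$, with $n=a$ on $F\setminus F^\circ$. Define
\begin{equation}
z_a(\gamma)=e^{-\kappa|\gamma|}\prod_{F\ \rm odd}\frac{Z^{1-a}(F)}{Z^a(F)} .
\end{equation}
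Every bond with $n_x\ne n_y$ has a vacant end, so the spin sum factorizes across it. We sum over the outermost contours of $n$, multiply and divide by $Z^a$ in their odd faces, and iterate, as in \cite[Ch.~7]{FV}. This gives
\begin{equation}\label{polymer}
Z^0(F)=\sum_\Gamma\prod_{\gamma\in\Gamma}z_0(\gamma),\qquad
Z^1(F)=e^{h|F|}\sum_\Gamma Z^{\rm I}(F\setminus\Gamma)\prod_{\gamma\in\Gamma}z_1(\gamma).
\end{equation}
Here $\Gamma$ runs over compatible families whose vertices are centres of plaquettes contained in $F$. The factor $Z^{\rm I}(F\setminus\Gamma)$ is the Ising partition function of $F$ with the bonds of $\Gamma$ removed.

\begin{lemma}\label{stable}
There are a constant $C_0$ and a function $h_\rho(T)$ such that the bound $z_a(\gamma)\le e^{-(\kappa-C_0)|\gamma|}$ holds for all $\gamma$, with $a=0$ if $h\le h_\rho$ and with $a=1$ if $h\ge h_\rho$.
\end{lemma}

\begin{proof}
Let $\mu^a_\Lambda$ be the Gibbs measure in $\Lambda$ with $s\equiv a$ outside. By Griffiths' inequalities \cite{Griffiths}, monomials in the spins have non-negative means and covariances. The indicators of $s=1$ and $s=0$ are $(s+s^2)/2$ and $1-s^2$. Hence the events $s_x=a$ and $s_y=a$ are positively correlated. Conditioning on $s_y=a$ removes $y$ from $\Lambda$, so $\mu^a_\Lambda(s_x=a)$ decreases as $\Lambda$ grows.

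Let $\pi_a>0$ be its infimum over all $\Lambda\ni x$. Let $e^{-r_a}\ge\pi_a$ be its infimum over those $\Lambda$ in which $x$ is lexicographically last. (The same ordering is used to represent the pressure in \cite{GK}.) Put $Y^a(\Lambda)=1/\mu^a_\Lambda(s\equiv a)$. Fixing the spins one by one, starting from the last, gives $Y^a(\Lambda)\le e^{r_a|\Lambda|}$.

Now do the same in a large box $\Omega\supset\Lambda$. When $s_x$ is fixed, all earlier sites of $\Omega$ are still free. Therefore
\[
\limsup_{\Omega\uparrow\mathbb Z^2}\mu^a_\Omega(s\equiv a\text{ on }\Lambda)\le e^{-r_a|\Lambda|}.
\]
Fixing first the set $\partial'\Lambda$ of outer neighbours of $\Lambda$ shows that this probability is at least $\pi_a^{|\partial'\Lambda|}/Y^a(\Lambda)$. Thus, for every finite $\Lambda$,
\[
\pi_a^{|\partial'\Lambda|}e^{r_a|\Lambda|}\le Y^a(\Lambda)\le e^{r_a|\Lambda|}.
\]
Taking large squares identifies $r_a=p-a(h+2\beta)$.

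We have $Z^a(F)=e^{a(h+2\beta)|F|+O(|\partial F|)}Y^a(F^\circ)$. The error comes only from the signs of the spins on $F\setminus F^\circ$ and from missing Ising bonds, so it is uniform in $\kappa$ and $h$. Since $\partial'F^\circ\subset F\setminus F^\circ$ and $\pi_a\le e^{-r_a}\le1$,
\[
\pi_a^{6|\partial F|}e^{p|F|-C|\partial F|}\le Z^a(F)\le e^{p|F|+C|\partial F|}.
\]
This proves the bound on $z_a$ whenever $\pi_a\ge1/4$.

By Griffiths' inequalities, $\pi_0$ decreases from $1$ to $0$ as $h$ increases, and $\pi_1\ge(1-\pi_0)/2$. Take $h_\rho=\sup\{h:\pi_0\ge1/2\}$. The claim follows for $h\neq h_\rho$, and at $h_\rho$ by continuity of each $z_a(\gamma)$.
\end{proof}

We extend each phase past $h_\rho$ by a smooth truncation \cite{BK}. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\tilde z_a=z_a\,\chi(z_ae^{(\kappa-C_0)|\gamma|}/2)$. Derivatives of $\log Z^a(F)$ are cumulants of bounded variables, and the faces of $\gamma$ enclose at most $|\gamma|^2$ sites. Hence
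\begin{equation}\label{zbound}
|\partial_T^r\partial_h^{r'}\tilde z_a(\gamma)|\le CK^r|\gamma|^4e^{-(\kappa-C_0)|\gamma|},\qquad r+r'\le2 .
\end{equation}

We use the cluster expansion \cite{KP} in the following form. The logarithm of $\sum_\Gamma\prod w(\gamma)$ is a power series indexed by connected clusters of contours. There is an absolute $\tau_0$ such that, if $|w(\gamma)|\le e^{-\tau_0|\gamma|}$, the absolute values of the terms through a given vertex sum to at most one. The expansion therefore also holds for commuting weights in a normed algebra.

Let $p_a$ be the pressure obtained from Eq.~\eqref{polymer} with $\tilde z_a$ in place of $z_a$. The shortest contour has length four. So $p_0$ is $C^2$, with $\partial_T^r\partial_h^{r'}p_0=O(K^re^{-4\kappa})$.

For $p_1$, removing a bond multiplies the Ising weight by $e^{-\beta s_xs_y}$. We apply the expansion at fixed Ising spins. The result is an Ising model with an extra translation invariant, exponentially decaying interaction, which obeys the same bounds per site as $p_0$. Hence $p_1$ exists, is the same on squares and tori, and is Lipschitz. The Lipschitz constant of $p_1-h$ in $h$ is $O(e^{-4\kappa})$.

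By Lemma \ref{stable},
\begin{equation}\label{branches}
p=p_0\quad(h\le h_\rho),\qquad p=p_1\quad(h\ge h_\rho).
\end{equation}
The difference $p_1-p_0$ increases in $h$ with slope $1+O(e^{-4\kappa})$. So $h_\rho$ is its only zero, and $h_\rho$ is bounded and Lipschitz uniformly in $K$.

\subsection{Grassmann representation of the dense phase}

Place four Grassmann variables $\Psi_1,\dots,\Psi_4$ at each site of a torus of even side $L$. For a bond $b$ from $x$ to $y$, let $E_b=\Psi_1(x)\Psi_2(y)$ if it points right and $E_b=\Psi_3(x)\Psi_4(y)$ if it points up. Put
\[
S=\sum_bv_bE_b+\sum_x(\Psi_1\Psi_2+\Psi_3\Psi_4+\Psi_3\Psi_1+\Psi_4\Psi_1+\Psi_2\Psi_3+\Psi_4\Psi_2)(x).
\]
Let $\alpha$ label the four periodic or antiperiodic boundary conditions. Each integral $\int_\alpha e^S$ is a signed sum of $\prod v_b$ over even subgraphs. The unsigned sum, which is the Ising high temperature series, equals $\frac12\sum_\alpha\pm\int_\alpha e^S$ with fixed signs \cite{Samuel,GGM}.

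Write $S_v$ for the case $v_b\equiv v$. Removing $b$ multiplies $e^{S_v}$ by $1-vE_b$. Let $W_L$ be the cluster expansion on the torus, over contours shorter than $L/2$, with the commuting weights
\[
w(\gamma)=\tilde z_1(\gamma)\prod_{b\in\gamma}\frac{1-vE_b}{\cosh\beta}.
\]
Since $\tilde z_1\ge0$, the unsigned sum over $\Gamma$ and even subgraphs lies between $\max_\alpha|\int_\alpha e^{S_v+W_L}|$ and twice that. Therefore
\begin{equation}\label{p1}
p_1=h+\log(2\cosh^2\beta)+\lim_{L\to\infty}L^{-2}\log\max_\alpha\Big|\int_\alpha e^{S_v+W_L}\Big| .
\end{equation}

By an interaction $V$ we mean a sequence of antisymmetric, translation invariant kernels $V^{(n)}$ on $\mathbb Z^2$, $n=0,2,4,\dots$, which are the coefficients of the monomials of degree $n$. The term $V^{(0)}$ is a constant per site. For $\ell,\nu\ge1$ put
\begin{equation}
|V^{(n)}|_\ell=\sum_{x_1=0}|V^{(n)}|\Big(1+\frac{{\rm diam}\,x}{\ell}\Big)^2,\qquad
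\|V\|_{\ell,\nu}=\ell^2\sum_n\Big(\frac{\nu^2}{\ell}\Big)^{n/2}|V^{(n)}|_\ell .
\end{equation}
The first sum runs over all components and over $x=(0,x_2,\dots,x_n)$. For a matrix function of the momentum $k$, $|\cdot|_\ell$ denotes the same norm of its kernel. This norm is submultiplicative and dominates the supremum over $k$.

An interaction is wrapped on the torus by extending the fields (anti)periodically. On the torus we use the same norms without the diameter factor.

Let $W(T,h)$ be the above cluster expansion on $\mathbb Z^2$. For fixed $\nu$, a cluster of total length $n$ has Grassmann factors of norm at most $C_\nu^n$. So for large $K$, Eq.~\eqref{zbound} shows that $W$ is $C^2$ and
\begin{equation}\label{Wbound}
\|\partial_T^r\partial_h^{r'}W\|_{1,\nu}\le C_\nu K^re^{-4\kappa},\qquad r+r'\le2 .
\end{equation}
The difference between $W_L$ and the wrapped $W$ involves only clusters of length at least $L/2$, so it tends to zero in norm.

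\section{Study of the phase boundary near the CEP}

\subsection{Singularity of the phase boundary}

Put $t=(T-T_e)/T_e$ and $\delta q=q_1(T_e)-q_0(T_e)$. Let $e_0=1-\sigma\Delta_\rho'(T_e)$ be the geometrical factor of \cite{FB}.

\begin{theorem}\label{th2}
Let $K\ge K_0$. As $t\to0$ from either side along the first order line, the specific heat $-T\partial_T^2f_1$ of the dense phase equals $\cA\log(1/|t|)+O(1)$ with $\cA>0$, and
\begin{equation}\label{fisher}
\frac{d^2\Delta_\rho}{dT^2}=X\log\frac1{|t|}+O(1),\qquad X=\frac{\cA\,e_0^2}{T_e\,\delta q}>0 .
\end{equation}
As $K\to\infty$, $T_e\to T_O$ and $X\to8/(\pi T_O^3)$.
\end{theorem}

The amplitudes on the two sides are equal. This is Fisher's relation $X_+/X_-=\cA_+/\cA_-$, with the planar Ising value $1$.

\subsection{Singular part of the free energy}

We regard $u=(v,W)$ as a free variable with norm $|v|+\|W\|_{1,\nu_0}$, and put $u_0=(v_c,0)$. The symbol $D$ denotes the derivative in $u$. Here $W_L$ is any translation invariant sequence whose distance from the wrapped $W$ tends to zero.

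\begin{proposition}\label{prop}
There are $\nu_0$, $\delta_0$ and a relatively closed subset $\cC\ni u_0$ of the real ball $\|u-u_0\|<\delta_0$ with the following properties.

(i) Off $\cC$, the limit $P(u)=\lim L^{-2}\log|\int_\alpha e^{S_v+W_L}|$ exists, is independent of $\alpha$ and is analytic. Its derivative $DP$ is bounded and extends continuously to $\cC$.

(ii) Each $u\in\cC$ carries a bounded real linear functional $\cL_u$. For $u,u'\in\cC$,
\[
\|\cL_u-\cL_{u'}\|\le C\|u-u'\|^{1/2},\qquad|\cL_u(u'-u)|\le C\|u-u'\|^{3/2}.
\]
Moreover $\cL_{u_0}(1,0)=\sqrt{2/\pi}\,/v_c$.

(iii) Let $\delta$ be small. Let $u(v)=(v,W(v))$, $|v-v_c|\le\delta$, be a real curve for which $\|W\|$ and the Lipschitz constant of $W$ are at most $\delta^2$. It meets $\cC$ at exactly one point $u_*=u(v_*)$. We have $|v_*-v_c|\le C\sup\|W\|$ and
\[
D^2P(u(v))=\cL_{u_*}\otimes\cL_{u_*}\,\log\frac1{|v-v_*|}+O(1).
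\]
\end{proposition}

The proof uses two lemmas. For an antisymmetric covariance $g$, let $R_gV(\psi)=\log\langle e^{V(\psi+\cdot)}\rangle_g$. The first lemma is the standard bound for one fermionic integration.

\begin{lemma}\label{single}
For each $G$ there is $\nu(G)\ge1$ with the following property. Suppose that $g(k)=0$ for $|k|>5/\ell$, that $|g|_\ell<G\ell$, that $\nu\ge\nu(G)$, and that $\|V\|_{\ell,8\nu}<1/(2G)$. Then $R_gV$ is analytic in $(g,V)$ and $\|R_gV\|_{\ell,\nu}\le2\|V\|_{\ell,8\nu}$. The same holds on tori with $L\ge\ell$.
\end{lemma}

\begin{proof}
We use the Gaw\c edzki-Kupiainen-Lesniewski bound \cite[App.~D]{GMR}. It states that the connected expectation of $r$ monomials with $n$ fields in all is at most
\[
\Big(C\int|g(k)|\,d^2k\Big)^{n/2-r+1}\sum_{\rm trees}\ \prod_{\rm lines}|g(x-y)| .
\]
A tree is a set of $r-1$ pairings of fields that connects the monomials. There are at most $r!\,4^n$ trees. (Real fermions reduce to charged ones by writing $\psi=\xi+\bar\xi$ with $\langle\xi\bar\xi\rangle=g/2$.)

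The bracket is at most $\nu^2/\ell$ for large $\nu(G)$, and so is its Riemann sum on the torus. Choosing which fields are integrated costs a factor $2$ per field. The diameter weight is submultiplicative along a tree. So the term of order $r$ in $V$ has norm at most
\[
\ell^2\big(\ell^{-2}\|V\|_{\ell,8\nu}\big)^r\big(\ell\nu^{-2}|g|_\ell\big)^{r-1}\le G^{r-1}\|V\|_{\ell,8\nu}^r .
\]
Summing over $r\ge1$ proves the lemma.
\end{proof}

Fix $M\ge64$ and put $\ell_j=M^j$. Let $\chi_0=\varphi_0=1$. For $j\ge1$ let $\chi_j(k)=\chi(\ell_j|k|)$ and $\varphi_j(k)=\chi(\ell_j|k|/2)$. Then $\varphi_j=1$ on the support of $\chi_j$. Integration by parts gives, for the kernels,
\begin{equation}\label{phi}
|\chi_j|_{\ell_j}+|\varphi_j|_{\ell_j}\le C,\qquad
|\varphi_j(\cdot-x)-\varphi_j|_{\ell_j}\le C\frac{|x|}{\ell_j}\Big(1+\frac{|x|}{\ell_j}\Big).
\end{equation}

\begin{lemma}\label{contract}
Let $V$ be an interaction of a two-component field with terms of degree at least four. Form $V'$ by convolving each field of $V^{(4)}$ with $\varphi_{j+1}$. Then $\|V'\|_{\ell_{j+1},8\nu}\le C_1M^{-1}\|V\|_{\ell_j,\nu}$, with $C_1$ absolute.
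\end{lemma}

\begin{proof}
In degree $n$ the prefactor in the norm changes by $M^2(64/M)^{n/2}$. For $n\ge6$ this is at most $64^3/M$. For $n=4$ it is $64^2$, and we must gain a factor $1/M$ from the kernel.

Two of the four fields have the same component, say those at $x_1$ and $x_2$. By antisymmetry we may replace $\varphi(y_1-x_1)\varphi(y_2-x_2)$, where $\varphi=\varphi_{j+1}$, by
\[
\tfrac12\big[\varphi(y_1-x_1)\varphi(y_2-x_2)-\varphi(y_1-x_2)\varphi(y_2-x_1)\big].
\]
Put $\varrho={\rm diam}\,x/\ell_{j+1}$. By Eq.~\eqref{phi}, the weighted sum over $y_1,\dots,y_4$ is at most $C\varrho$ if $\varrho\le1$, and at most $C\varrho^2$ otherwise. Both are bounded by $CM^{-1}(1+{\rm diam}\,x/\ell_j)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Choose $M$ with $2C_1/M\le M^{-1/2}$. The other constants are chosen in the order $\eta,G,\nu,\nu_0,\delta_0,\delta$.

\medskip\noindent\emph{Step 1: reduction to two components.}
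Let $\zeta_i=1+ve^{{\rm i}k_i}$ and $\bar\zeta_i=1+ve^{-{\rm i}k_i}$. The matrix of the quadratic form $2S_v$ is
\[
\begin{pmatrix}0&\zeta_1&-1&-1\\-\bar\zeta_1&0&1&-1\\1&-1&0&\zeta_2\\1&1&-\bar\zeta_2&0\end{pmatrix}.
\]
Its lower right block is invertible for all $k$. The Schur complement, acting on $\psi=(\Psi_1,\Psi_2)$, is
\[
d_v(k)=\begin{pmatrix}\zeta_2^{-1}-\bar\zeta_2^{-1}&\zeta_1-\zeta_2^{-1}-\bar\zeta_2^{-1}\\
-\bar\zeta_1+\zeta_2^{-1}+\bar\zeta_2^{-1}&\bar\zeta_2^{-1}-\zeta_2^{-1}\end{pmatrix}.
\]
It satisfies $\zeta_2\bar\zeta_2\det d_v=(1+v^2)^2-2v(1-v^2)(\cos k_1+\cos k_2)$. Put $d=d_{v_c}$ and $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $d$ is singular only at $k=0$, and
\begin{equation}\label{free}
d_v(0)=\Big(1+v-\frac2{1+v}\Big)\epsilon,\qquad
d(k)={\rm i}v_c\begin{pmatrix}-k_2&k_1\\k_1&k_2\end{pmatrix}+O(|k|^2).
\end{equation}
For real $m$, the linear part of $d$ plus $m\epsilon$ is $(v_c^2|k|^2+m^2)^{1/2}$ times a unitary matrix. Hence, for small real $m$,
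\begin{equation}\label{inverse}
|(d(k)+m\epsilon)^{-1}|\le C/(|k|+|m|).
\end{equation}

Complete the square in $(\Psi_3,\Psi_4)$ and integrate these fields by Lemma \ref{single} with $\ell=1$. Their Pfaffian contributes $\int\log|\zeta_2|\,dk_2=0$ to the pressure. The shift is a convolution with an exponentially decaying kernel, so it costs a constant factor per field. We absorb this factor in $\nu_0$. The result is an interaction for $\psi$ with $\|\cdot\|_{1,8\nu}\le2\|W\|$. Write it as $c_0+\frac12\psi Q_0\psi+V_0$, where $V_0$ has degree at least four.

\medskip\noindent\emph{Step 2: the recursion.}
Up to finite size errors, treated in Step 3, we bring the integral to the form
\begin{equation}\label{form}
e^{L^2\sum_{i\le j}c_i}\int d\psi\,e^{\frac12\psi A_j\psi+V_j(\chi_j^{1/2}\psi)},\qquad A_j=d_v+\sum_{i\le j}\chi_iQ_i .
\end{equation}
Suppose $A_j$ is invertible on the support of $\chi_j-\chi_{j+1}$, and put $g_j=-(\chi_j-\chi_{j+1})A_j^{-1}$. By addition of covariances we may replace $V_j(\chi_j^{1/2}\psi)$ by $(R_{g_j}V_j)(\chi_{j+1}^{1/2}\psi)$. If $A_j$ is singular at other momenta, this identity persists by continuity.

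The constant and quadratic parts of $R_{g_j}V_j$ define $c_{j+1}$ and $Q_{j+1}$. The rest, smoothed as in Lemma \ref{contract}, is $V_{j+1}$. The smoothing has no effect on $\chi_{j+1}^{1/2}\psi$. As long as $|g_j|_{\ell_j}<G\ell_j$, the two lemmas give
\begin{equation}\label{flow}
\|V_j\|_{\ell_j,8\nu}\le2\|W\|\ell_j^{-1/2},\quad
|Q_j|_{\ell_j}\le C\|W\|\ell_j^{-3/2},\quad
|c_j|\le C\|W\|\ell_j^{-5/2}.
\end{equation}

By antisymmetry $A_j(0)=m_j\epsilon$, and $m_j$ is real for real $u$. Let $N=N(u)$ be the first $j$ with $|m_j(u)|\ge\eta/\ell_j$, and define $\cC=\{u:N=\infty\}$. We claim that, for $j\le N$, the quantities of scale $j$ are analytic and obey Eq.~\eqref{flow} on the complex ball $\cB_j$ of radius $\delta_0/\ell_j$ around $u$.

Assume this up to scale $j$ and let $u'\in\cB_j$. The Schwarz lemma, applied to each $Q_i$ on $\cB_i$, gives
\[
|m_j(u')-m_j(u)|\le C\delta_0\sum_{i\le j}\ell_i^{-3/2}\,\ell_i/\ell_j\le C\delta_0/\ell_j .
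\]
By Eq.~\eqref{phi}, $|\varphi_j(F-F(0))|_{\ell_j}\le C(\ell_i/\ell_j)|F|_{\ell_i}$ for $i\le j$ and any $F(k)$. Applying this to $d_{v'}-d$ and to each $\chi_iQ_i$ gives
\begin{equation}\label{pert}
\big|\varphi_j\big(A_j(u')-d-m_j(u)\epsilon\big)\big|_{\ell_j}\le C\delta_0/\ell_j .
\end{equation}

For $j<N$, put $\mathcal G=\varphi_j[1-\chi(2\ell_{j+1}|k|)]d^{-1}$, which equals $d^{-1}$ on the support of $g_j$. By Eq.~\eqref{inverse} its $k$-derivatives of order $r$ are $O(\ell_j^{1+r})$. Integration by parts gives $|\mathcal G|_{\ell_j}\le C_M\ell_j$. Choose $\eta$ so that $|\mathcal G\varphi_jm_j(u)\epsilon|_{\ell_j}\le1/4$. For small $\delta_0$, Eq.~\eqref{pert} then gives $|\mathcal G\varphi_j(A_j-d)|_{\ell_j}\le1/2$. The Neumann series yields $|g_j|_{\ell_j}<G\ell_j$, with $G$ independent of $\nu$ and $\delta_0$. This proves the claim.

If $N<\infty$, then $\eta\le\ell_N|m_N(u)|\le2M\eta$, and $m_N=O(\delta_0)$. Repeat the argument with $\mathcal G=\varphi_N(d+m_N(u)\epsilon)^{-1}$, whose norm is at most $C_{M,\eta}\ell_N$. It shows that the whole remaining covariance $-\chi_NA_N^{-1}$ satisfies Lemma \ref{single} on $\cB_N$. A last integration gives a constant $c'=O(\ell_N^{-5/2})$. So, at real points near $u$,
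\begin{equation}\label{P}
P=\sum_{j\le N}c_j+c'+\frac12\int\frac{d^2k}{(2\pi)^2}\log|\det A_N(k)| .
\end{equation}
Nearby real points stop at the latest at scale $N+1$, so $\cC$ is closed.

\medskip\noindent\emph{Step 3: finite size errors.}
Wrapping commutes with every operation above except $R_g$. For a single Feynman graph of $R_g$, lift a spanning tree to $\mathbb Z^2$. The discrepancy consists of terms in which another line carries an image $g(x+Ln)$ with $n\ne0$. These terms tend to zero by dominated convergence. The series of Lemma \ref{single} converges uniformly in $L$, so the total discrepancy tends to zero in norm.

We keep this error in the interaction. By Cauchy's estimate $R_g$ is Lipschitz uniformly in $L$, and the number of steps is finite and independent of $L$. So the final error in the exponent is $o(L^2)$. Finally, $L^{-2}\log|{\rm Pf}A_N|$ is a Riemann sum for the integral in Eq.~\eqref{P}, whose integrand is continuous. This proves Eq.~\eqref{P} for each $\alpha$.

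\medskip\noindent\emph{Step 4: derivatives.}
By Cauchy's estimate on the half ball $\frac12\cB_j$, each derivative of $c_j$ or $Q_j$ costs a factor $C\ell_j$ in Eq.~\eqref{flow}. These constants may depend on $\delta_0$.

Let $B_j(k)=k\cdot\nabla A_j(0)$. For real $u$ the kernel of $A_j$ is real and antisymmetric, so $B_j$ is ${\rm i}$ times a real symmetric matrix. It differs from the linear term in Eq.~\eqref{free} by $O(\|u-u_0\||k|)$, so $\det B_j$ is positive and of order $|k|^2$. Define
\begin{equation}
\cL_j=\Big(\int_{|k|=1}\frac{d\theta}{(2\pi)^2\det B_j(k)}\Big)^{1/2}Dm_j .
\end{equation}
The bounds on $Q_j$ give, for real $u'\in\frac12\cB_j$,
\begin{equation}\label{Lj}
\|\cL_{j+1}-\cL_j\|\le C\ell_j^{-1/2},\qquad
\|\cL_j(u')-\cL_j(u)\|\le C\ell_j^{1/2}\|u'-u\| .
\end{equation}

The zeroth and first order Taylor remainders of $F(k)$ at $k=0$ are at most $C|F|_\ell\min(1,\ell|k|)$ and $C|F|_\ell\min(\ell|k|,\ell^2|k|^2)$. Summing over the terms of $A_N$ first gives $A_N=d+m_N\epsilon+O(\delta_0|k|)$, and then
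\begin{align*}
|A_N^{-1}|&\le C/(|k|+\ell_N^{-1}), & A_N&=B_N+O(\ell_N^{-1}+|k|^{3/2}),\\
DA_N&=\epsilon\,Dm_N+O(|k|^{1/2}), & D^2A_N&=O(|k|^{-1/2}).
\end{align*}

Differentiate Eq.~\eqref{P} twice. The constants contribute $\sum O(\ell_j^{-1/2})=O(1)$. The integrand becomes
\[
\tfrac12{\rm tr}\,(A_N^{-1}D^2A_N)-\tfrac12{\rm tr}\,(A_N^{-1}DA_N\,A_N^{-1}DA_N).
\]
The first term has a bounded integral, and so does the second over $|k|<1/\ell_N$. Elsewhere we may replace $DA_N$ by $\epsilon Dm_N$ and $A_N$ by $B_N$. The error is $O(|k|^{-3/2}+\ell_N^{-1}|k|^{-3})$, whose integral is bounded.

A symmetric $2\times2$ matrix satisfies $B\epsilon B=(\det B)\epsilon$. So $-\frac12{\rm tr}\,(B^{-1}\epsilon)^2=1/\det B$, and the radial integral gives
\begin{equation}\label{D2P}
D^2P(u)=\cL_N\otimes\cL_N\,\log\ell_N+O(1).
\end{equation}

In $DP$, the terms of the sum are $O(\ell_j^{-3/2})$ and the integrand is $O(1/|k|)$. As $u$ tends to a point of $\cC$, $N\to\infty$ and each term converges. Dominated convergence completes (i).

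\medskip\noindent\emph{Step 5: the critical set.}
On $\cC$ put $\cL_u=\lim\cL_j(u)$. There $m_j\to0$, so $|m_j|\le C\|W\|\ell_j^{-3/2}$. For two critical points at a small distance $r$, take the largest $j$ with $r<\delta_0/(2\ell_j)$. Equation \eqref{Lj} gives the first bound in (ii). Taylor's formula for $m_j$, with $D^2m_j=O(\ell_j^{1/2})$, gives the second. At $u_0$ we have $\partial_vm_j=2$ and $\det B_j=v_c^2|k|^2$, which gives $\cL_{u_0}(1,0)$.

For (iii), put $\bar w=\sup\|W\|\le\delta^2$. Cauchy's estimate at fixed $W$ gives $\partial_vm_j=2+O(\|u-u_0\|)$, and $Dm_j$ is bounded. So along the curve $m_j$ has slopes in $[1,3]$ on the set $I_j=\{v:N\ge j\}$.

Suppose that $I_j$ is an interval and contains the interval $J_j$ of radius $\delta/(2\ell_j)$ around a zero of $m_j$. This holds for $j=0$, with a zero within $C\bar w$ of $v_c$. Then $I_{j+1}$ is an interval containing $J_j$, provided $3\delta<2\eta$. The function $m_{j+1}$ has a zero within $C\bar w\ell_j^{-3/2}$ of the previous one, so $J_{j+1}\subset J_j$. The $J_j$ therefore shrink to a critical point $v_*$.

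For $v\ne v_*$ and $j<N$ we have $|v-v_*|\le|m_j(v)-m_j(v_*)|<2\eta/\ell_j$, so $N$ is finite. Also $3|v-v_*|\ge|m_N(v)|-|m_N(v_*)|\ge\eta/(2\ell_N)$. Hence $\ell_N$ is comparable to $1/|v-v_*|$. Equation \eqref{Lj}, used a fixed number of scales below $N$, gives $\cL_N(u(v))=\cL_{u_*}+O(\ell_N^{-1/2})$. Now (iii) follows from Eq.~\eqref{D2P}.
\end{proof}

\subsection{Proof of the singularity of the phase boundary}\label{verif}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $I=\{T:|v-v_c|\le\delta\}$, $f_a=-Tp_a$ and $\Delta_\rho=2K-Th_\rho$. The function $h_\rho$ is Lipschitz uniformly in $K$. So by Eq.~\eqref{Wbound}, for large $K$ every curve $h=h_\rho(T)+y$, $y\in\mathbb R$, satisfies the hypotheses of Proposition \ref{prop}(iii). It has exactly one critical temperature $T_\lambda(y)$, which tends to $T_O$ as $K\to\infty$. Since $\cC$ is closed, $T_\lambda$ is continuous.

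Off this line, Eq.~\eqref{p1} reads $p_1=h+\log(2\cosh^2\beta)+P(u)$, so $f_1$ is $C^2$ there. It is locally Lipschitz everywhere, and its gradient extends continuously across the line, which has measure zero. Hence $f_1$ is $C^1$. By the implicit function theorem, $\Delta_\rho$ is $C^1$, and it is $C^2$ for $T\neq T_e$. The densities $q_a=\partial_hp_a$ were estimated in Sec.~2.2. With Eq.~\eqref{branches}, this proves Theorem \ref{th1}(a).

Now use the variables $(T,\Delta)$ and let $0\le y\le1$. At the critical point put $L_T=\cL_u(\partial_Tu)$ and $L_\Delta=\cL_u(\partial_\Delta u)$. Since $DP$ is bounded, the chain rule gives along the curve
\begin{equation}\label{hess}
\partial_i\partial_jf_1=-T_\lambda L_iL_j\log\frac1{|T-T_\lambda|}+O(1),\qquad i,j\in\{T,\Delta\}.
\end{equation}
We have $dv/dT=-2v_c/T_O^2$ at $T_O$. So Proposition \ref{prop}(ii) and Eq.~\eqref{Wbound} give
\begin{equation}\label{limits}
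L_T\to-\sqrt{8/\pi}\;T_O^{-2},\qquad L_\Delta\to0\qquad(K\to\infty).
\end{equation}
Thus $L_T\ne0$, which proves (b). At the end point the specific heat amplitude is $\cA=T_e^2L_T^2$.

By the second bound in Proposition \ref{prop}(ii), increments along the $\lambda$ line satisfy $L_T\,\delta T+L_\Delta\,\delta\Delta=o(|\delta T|+|\delta\Delta|)$. This proves (c), with $\sigma=-L_\Delta/L_T$.

Differentiate $f_1(T,\Delta_\rho(T))=f_0(T,\Delta_\rho(T))$ twice at $T\ne T_e$. The second derivatives of $f_0$ are bounded, so Eq.~\eqref{hess} gives
\[
(q_1-q_0)\Delta_\rho''=T_e(L_T+L_\Delta\Delta_\rho')^2\log\frac1{|t|}+O(1).
\]
By this equation and Eq.~\eqref{hess}, $\Delta_\rho'$ and $q_1-q_0$ differ from their values at $T_e$ by $O(|t|\log(1/|t|))$. We may therefore replace them by those values, which gives Eq.~\eqref{fisher}. As $K\to\infty$ we have $e_0\to1$, $\delta q\to1$ and $\cA\to8/(\pi T_O^2)$. This gives the limit of $X$ and its positivity.
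\end{proof}

\section{Study of the co-existence diameter}

\subsection{Singularity of the diameter}

The diameter is $q_d(T)=[q_0(T)+q_1(T)]/2$, with both densities taken on the first order line.

\begin{theorem}\label{th3}
Let $K\ge K_0$, with $K_0$ large enough. As $t\to0$ from either side,
\begin{equation}\label{wilding}
\frac{dq_d}{dT}=U\log\frac1{|t|}+O(1),\qquad U=\frac{\cA\,\sigma\,e_0}{2T_e}.
\end{equation}
The amplitude does not vanish: $C^{-1}e^{-2K/T_e}\le-U\le Ce^{-2K/T_e}$.
\end{theorem}

In particular $q_d'/\Delta_\rho''\to\sigma\,\delta q/(2e_0)$. This limit involves only the density jump and the slopes of the two lines.

\subsection{Proof of the singularity of the diameter}

\begin{proof}
Along the line, $dq_a/dT=\partial_T\partial_\Delta f_a+\Delta_\rho'\,\partial_\Delta^2f_a$. This is bounded for $a=0$. For $a=1$, Eq.~\eqref{hess} gives the amplitude $-T_eL_\Delta(L_T+L_\Delta\Delta_\rho')=\cA\sigma e_0/T_e$. This proves Eq.~\eqref{wilding}.

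It remains to estimate $L_\Delta$. The contour around a single site has weight $z_\bullet=\frac12e^{-4\kappa-h}$, and its truncation is inactive near $h_\rho$. Every other cluster has length at least six. So at the CEP
\[
\partial_hW=-z_\bullet W_\bullet+O(e^{-6\kappa}),\qquad W_\bullet=\sum_x\prod_{b\ni x}\frac{1-vE_b}{\cosh\beta}.
\]
Put $\omega=\cL_{u_0}(0,W_\bullet(v_c))$, which does not depend on $K$. Since $\partial_\Delta=-\beta\partial_h$ and $h_\rho$ is bounded, Proposition \ref{prop}(ii) gives $L_\Delta=\beta z_\bullet[\omega+o(1)]$ as $K\to\infty$. In view of Eq.~\eqref{limits}, it suffices to show that $\omega<0$.

Equation \eqref{p1} also holds when the single-site contours have a small weight $z\ge0$ and all others have weight zero. In that case $W=zW_\bullet+O(z^2)$. For $v<v_c$ the Ising Gibbs state is unique, so the derivative of the pressure at $z=0$ is the expectation of the perturbation. Thus
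\[
\mathcal R:=\Big\langle\prod_{y\sim0}e^{-\beta s_0s_y}\Big\rangle_{\rm Ising}=DP(v,0)[(0,W_\bullet)] .
\]
Proposition \ref{prop}(iii) with $W=0$ gives
\[
\frac{d\mathcal R}{dv}=\cL_{u_0}(1,0)\,\omega\,\log\frac1{v_c-v}+O(1).
\]

On the other hand, removing the four bonds at the origin one at a time gives $\mathcal R=\prod_{i=1}^4(\cosh\beta-\varepsilon_i\sinh\beta)$. Here $\varepsilon_i$ is the spin correlation across the $i$-th bond when the earlier ones are absent. Each factor lies in $[e^{-\beta},e^\beta]$, and each $\varepsilon_i$ is non-decreasing in $\beta$ by Griffiths' inequality. Hence $d\mathcal R/d\beta\le C-C^{-1}d\varepsilon_1/d\beta$. By Onsager's solution \cite{Onsager}, $d\varepsilon_1/d\beta\to\infty$ as $v\uparrow v_c$. So $d\mathcal R/dv\to-\infty$, which forces $\omega<0$.
\end{proof}

\subsection{Comparison with a TCP}

In \cite{MS} a jump of $q_d'$ is associated with a CEP, and a divergence of $q_d'$ with a TCP. Theorem \ref{th3} shows that this test cannot be carried over to two dimensions, since $q_d'$ diverges at a CEP. The test also fails for the pure Blume-Capel model on the fully connected graph, as the classical Landau calculation \cite{BEG} shows.

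That model has the free energy functional $\beta m^2/2-\log(1+2e^{-\beta\Delta}\cosh\beta m)$. Subtract its value at $m=0$ and write the result as $x\Phi(x)$, with $x=m^2$ and $\Phi=a_2+a_4x+a_6x^2+\cdots$. Co-existence means $\Phi=\partial_x\Phi=0$.

At the TCP, $\beta=3$ and $e^{\beta\Delta}=4$. There $a_2=a_4=0$, $a_6=9/40$ and $\partial_\Delta a_2>0$. The Jacobian in $(\Delta,x)$ is $2a_6\partial_\Delta a_2\ne0$, so $\Delta$ and $x$ are analytic in $T$. To first order in $T-\frac13$,
\[
q_0=T,\qquad a_4=\tfrac{27}8\big(T-\tfrac13\big),\qquad x=-\frac{a_4}{2a_6},\qquad q_1=m\coth\beta m=T+x .
\]
Thus $q_d'\to-11/4$. The divergence reported in \cite{MS} for this TCP does not occur.

\section{Conclusion}

We have proved that the square lattice BEG model has a CEP for every sufficiently large biquadratic coupling. At this point the phase boundary has a $t^2\log|t|$ singularity and the diameter has a $t\log|t|$ singularity. Both amplitudes are non-zero, are equal on the two sides, and are given by Eqs.~\eqref{fisher} and \eqref{wilding}. The predictions of Fisher and Wilding, tested numerically at mean-field level in \cite{MS}, therefore hold in a short range model with non-classical critical behaviour, with no scaling hypothesis.

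The results concern zero magnetic field. The $\lambda$ line is identified by its specific heat, and we have not studied the magnetization near it. We also do not treat the repulsive and random crystal field models of \cite{MS} in finite dimensions. In two dimensions a quenched random field generically removes the jump in the conjugate density \cite{AW}. The disordered problem therefore belongs to three or more dimensions, and it remains open.

\begin{thebibliography}{99}
\bibitem{FB} M. E. Fisher, P. J. Upton, Phys. Rev. Lett. 65 (1990) 2402; M. E. Fisher, M. C. Barbosa, Phys. Rev. B 43 (1991) 11177.
\bibitem{Wilding} N. B. Wilding, Phys. Rev. Lett. 78 (1997) 1488; Phys. Rev. E 55 (1997) 6624.
\bibitem{BF} M. C. Barbosa, M. E. Fisher, Phys. Rev. B 43 (1991) 10635.
\bibitem{SHB} E. L. de Santa Helena, M. C. Barbosa, Physica A 208 (1994) 479.
\bibitem{DS} H. W. Diehl, M. Smock, Eur. Phys. J. B 21 (2001) 567.
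\bibitem{TWL} S.-H. Tsai, F. Wang, D. P. Landau, Phys. Rev. E 75 (2007) 061108.
\bibitem{MS} S. Mukherjee, Sumedha, Critical behaviour near critical end points and tricritical points in disordered spin-1 ferromagnets, arXiv:2305.08245.
\bibitem{CSZ} L. Chayes, S. B. Shlosman, V. A. Zagrebnov, J. Stat. Phys. 98 (2000) 537.
\bibitem{GKP} T. S. Gunaratnam, D. Krachun, C. Panagiotis, Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$, arXiv:2210.13394.
\bibitem{Spencer} T. Spencer, Physica A 279 (2000) 250; H. Pinson, T. Spencer, unpublished.
\bibitem{GGM} A. Giuliani, R. L. Greenblatt, V. Mastropietro, J. Math. Phys. 53 (2012) 095214, arXiv:1204.4040.
\bibitem{OAI} OpenAI, Conformal universality of bulk Ising correlations under weak interactions, preprint (2026), github.com/openai/math.
\bibitem{BEG} M. Blume, V. J. Emery, R. B. Griffiths, Phys. Rev. A 4 (1971) 1071.
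\bibitem{BW} A. N. Berker, M. Wortis, Phys. Rev. B 14 (1976) 4946.
\bibitem{FV} S. Friedli, Y. Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017.
\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. 10 (1969) 1559; J. Ginibre, Commun. Math. Phys. 16 (1970) 310.
\bibitem{GK} D. Gamarnik, D. Katz, J. Stat. Phys. 137 (2009) 205.
\bibitem{BK} M. Zahradn\'ik, Commun. Math. Phys. 93 (1984) 559; C. Borgs, R. Koteck\'y, J. Stat. Phys. 61 (1990) 79.
\bibitem{KP} R. Koteck\'y, D. Preiss, Commun. Math. Phys. 103 (1986) 491.
\bibitem{Samuel} S. Samuel, J. Math. Phys. 21 (1980) 2806.
\bibitem{GMR} A. Giuliani, V. Mastropietro, S. Rychkov, JHEP 01 (2021) 026, arXiv:2008.04361.
\bibitem{Onsager} L. Onsager, Phys. Rev. 65 (1944) 117.
\bibitem{AW} M. Aizenman, J. Wehr, Commun. Math. Phys. 130 (1990) 489.
\end{thebibliography}

\end{document}
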